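\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\title{On the Nonlinear Wave Equations Whose Solitary Waves of Arbitrary Shape Collide Elastically: A Converse to the Method of Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transformation $u=u(\phi)$ turns the linear wave equation into a nonlinear equation with solitons of arbitrary shape, all of which travel with the same speed. In this article, we determine all smooth autonomous scalar second-order equations in one space dimension, fully nonlinear ones included, which have such solitons of small amplitude. We prove that the elasticity of the collisions alone forces the equation to be a transform of the linear wave equation, and we give the transformation explicitly. Up to contact transformations, the equations form one family with two arbitrary functions of two variables. These functions are the densities of the phase shifts. Elasticity is also equivalent to the existence of two autonomous Darboux integrals for each family of characteristics. Some consequences are: (i) the transformation $u=u(\phi)$ gives all semilinear equations of this kind; (ii) the phase shifts vanish only for contact transforms of the linear wave equation; (iii) the Born--Infeld equation is the only other case with Lorentz and reflection symmetry; (iv) there are fully nonlinear equations in which each soliton is shifted in proportion to the bending energy of the other.
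\end{abstract}

\section{Introduction}

Solitary waves which recover their shapes after a collision occur in many nonlinear models. The usual way to establish this behavior is to solve the model exactly, for example by a transformation to a linear equation. The opposite question is whether the elasticity of the collisions already implies that such a transformation exists.

Vitanov \cite{vit} obtains nonlinear equations by applying transformations to simpler equations. His central example is the wave equation $u_{tt}=c^2u_{xx}$. In the variables $\xi=ct+x$, $\eta=ct-x$, the transformation $u=u(\phi)$ leads to
\begin{equation}\label{vit}
u'(\phi)\,\phi_{\xi\eta}+u''(\phi)\,\phi_\xi\phi_\eta=0 .
\end{equation}
The result emphasized in \cite{vit} is that such equations have solitons of different shapes and amplitudes which move with the same speed and survive collisions unchanged.

Quasilinear equations with this property are also known, and there the solitons acquire phase shifts. The classical example is the Born--Infeld equation, solved by Barbashov and Chernikov \cite{bc,whit}. Seymour and Varley \cite{sv} described soliton-like interactions in nondispersive media. Men'shikh \cite{men} solved the collision problem for a class of quasilinear equations of Born--Infeld type. Related models arise from changes of coordinates built from conserved currents \cite{cnt}. All these results give sufficient conditions for elasticity. We know of no earlier necessary and sufficient condition for general second-order equations.

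Below we give such a condition and list all the equations which satisfy it (Proposition~\ref{main}). We do not assume quasilinearity, analyticity, a Lagrangian, or any form of integrability. The idea is as follows. The state at a point inside a collision is determined by the parts of the pulses which have already arrived. If the collision is elastic, it is also determined by the parts which have not yet arrived. Hence it depends only on the values and a few derivatives of the two profiles at one point. This dependence is the required transformation.

In Section~\ref{sec2}, we construct a family of equations with elastic collisions, together with their exact solutions. In Section~\ref{sec3}, we prove that there are no others. Section~\ref{sec4} treats several special classes of equations, and Section~\ref{sec5} contains concluding remarks. The classical facts about characteristics which we need are collected in Appendix~\ref{app}.

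\section{Transformations of the Wave Equation Which Lead to Elastic Collisions}\label{sec2}

\subsection{The Class of Equations}

All functions are real and $C^\infty$. We write
\[
z=\phi,\quad p=\phi_\xi,\quad q=\phi_\eta,\quad r=\phi_{\xi\xi},\quad s=\phi_{\xi\eta},\quad w=\phi_{\eta\eta}.
\]
Consider an equation $\mathcal E(z,p,q,r,s,w)=0$ with $d\mathcal E(0)\ne0$ which is satisfied by all small traveling waves $f(\xi)$ and $g(\eta)$. Then $\mathcal E_s$ is the only nonzero first derivative of $\mathcal E$ at the origin. Near the origin, the equation therefore has the form
\begin{equation}\label{eq}
s=H(z,p,q,r,w),\qquad H(z,p,0,r,0)=H(z,0,q,0,w)=0 .
\end{equation}
We regard $H$ as a germ at the origin. The values of $(z,p,q,r,w)$ on a solution are required to lie in a small convex neighborhood of the origin on which $|H_r|+|H_w|<1/2$. The difference of two solutions then satisfies a linear strictly hyperbolic equation with bounded speeds. Thus a solution on the whole plane is determined by its values for $t\ll0$.

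We call (\ref{eq}) \emph{elastic} if there are $\ell>0$, $\varepsilon>0$ and $k\ge3$ with the following property. For any two pulses $f,g$ from
\[
\cB=\{f\in C_c^\infty(0,\ell):\ \|f\|_{C^k}<\varepsilon\},
\]
there are a solution $\phi$ on the whole plane and numbers $\delta_\xi,\delta_\eta$ (the phase shifts) such that
\begin{equation}\label{el}
\phi=f(\xi)+g(\eta)\ \ (t\ll0),\qquad
\phi=f(\xi-\delta_\xi)+g(\eta-\delta_\eta)\ \ (t\gg0).
\end{equation}
The shifts may depend on both pulses in any way. The property persists if $\ell$ and $\varepsilon$ are decreased. Below, ``translation'' means a translation of $\xi$ and $\eta$.

\subsection{Transformations Containing Second Derivatives}

Let $\alpha(P,R)$ and $\beta(Q,S)$ be functions near the origin with
\begin{equation}\label{norm}
\alpha(0,0)=\beta(0,0)=0,\qquad \alpha_R(P,0)=\beta_S(Q,0)=0 .
\end{equation}
Put $\hat\alpha=\alpha-R\alpha_R$ and $\hat\beta=\beta-S\beta_S$. The relations
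\begin{equation}\label{PQ}
P=p+q\,\hat\alpha(P,R),\qquad Q=q+p\,\hat\beta(Q,S)
\end{equation}
express $p,q$ through $P,Q,R,S$. They also define functions $P(p,q,R)$ and $Q(p,q,S)$. Put
\begin{gather*}
\Delta_+=1-q\hat\alpha_P,\qquad m_+=q\alpha_{RR}/\Delta_+,\qquad \mathbf v_+=(1,\alpha,P),\\
\Delta_-=1-p\hat\beta_Q,\qquad m_-=p\beta_{SS}/\Delta_-,\qquad \mathbf v_-=(\beta,1,Q),\\
\mathbf G=(G_1,G_2,G_3)=\mathbf G^++\mathbf G^-,\qquad
\mathbf G^+=\int_0^R m_+\mathbf v_+\,dR,\qquad \mathbf G^-=\int_0^S m_-\mathbf v_-\,dS .
\end{gather*}
The integrals are taken at fixed $p,q$, so $\mathbf G$ is a function of $p,q,R,S$. Finally, let
\[
\mathsf J=\begin{pmatrix}1&\hat\alpha\\ \hat\beta&1\end{pmatrix}^{-1}
\begin{pmatrix}R\Delta_+&0\\0&S\Delta_-\end{pmatrix},\qquad
\mathsf L=\begin{pmatrix}1&\beta\\ \alpha&1\end{pmatrix}+\frac{\partial(G_1,G_2)}{\partial(p,q)}\,\mathsf J ,
\]
where the fraction is the Jacobian matrix at fixed $R,S$.

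\begin{proposition}\label{model}
The matrix $\mathsf J\mathsf L^{-1}$ is symmetric, and the elimination of $R,S$ from
\begin{equation}\label{Eab}
\begin{pmatrix}r&s\\ s&w\end{pmatrix}=\mathsf J\mathsf L^{-1}
\end{equation}
gives an equation $E_{\alpha,\beta}$ of the form (\ref{eq}). There is $\varepsilon>0$ such that, whenever $\|f\|_{C^3}$ and $\|g\|_{C^3}$ are less than $\varepsilon$, this equation has the global solution
\begin{equation}\label{sol}
\begin{gathered}
\xi=\sigma+\int_0^\tau\beta(g',g'')\,d\tau+G_1,\qquad
\eta=\tau+\int_0^\sigma\alpha(f',f'')\,d\sigma+G_2,\\
\phi=f(\sigma)+g(\tau)+G_3 ,
\end{gathered}
\end{equation}
where $P=f'(\sigma)$, $R=f''(\sigma)$, $Q=g'(\tau)$, $S=g''(\tau)$. If $f,g\in C_c^\infty(0,\ell)$, with any $\ell$, then (\ref{el}) holds with
\begin{equation}\label{shift}
\delta_\xi=\int\beta(g',g'')\,d\tau,\qquad \delta_\eta=\int\alpha(f',f'')\,d\sigma .
\end{equation}
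\end{proposition}

\begin{proof}
Let $M^0$ be the space with coordinates $\mathbf y\in\mathbb R^3$ and $P,Q,R,S$. On it, consider the distributions
\begin{equation}\label{C0}
C^0_+=\langle \mathbf v_+\!\cdot\partial_{\mathbf y}+R\partial_P,\ \partial_R\rangle,\qquad
C^0_-=\langle \mathbf v_-\!\cdot\partial_{\mathbf y}+S\partial_Q,\ \partial_S\rangle .
\end{equation}
Put $(\xi,\eta,z)=\mathbf y+\mathbf G$, and restrict all 1-forms to $\cV^0=C^0_+\oplus C^0_-$. There is a basis $\pi_1,\pi_2,dR,dS$ of these forms with
\[
d\mathbf y=\mathbf v_+\pi_1+\mathbf v_-\pi_2,\qquad dP=R\pi_1,\qquad dQ=S\pi_2 .
\]
Let $\pi_+=\pi_1+m_+dR$ and $\pi_-=\pi_2+m_-dS$. By (\ref{PQ}), we have $P_p=1/\Delta_+$, $P_q=\hat\alpha/\Delta_+$, $P_R=-Rm_+$, and similar formulas for $Q$. Therefore
\begin{equation}\label{forms}
\begin{gathered}
R\pi_+=P_p\,dp+P_q\,dq,\qquad S\pi_-=Q_p\,dp+Q_q\,dq,\\
d(\xi,\eta,z)=\mathbf v_+\pi_++\mathbf v_-\pi_-+\mathbf G_p\,dp+\mathbf G_q\,dq .
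\end{gathered}
\end{equation}

We claim that $dz=p\,d\xi+q\,d\eta$ on $\cV^0$. Let $\mathbf n=(-p,-q,1)$, and regard $\lambda=q\alpha_R$ as a function of $p,q,R$. Then $\mathbf n\cdot\mathbf v_+=-R\lambda$. By (\ref{forms}), and by the symmetry between the two signs, it suffices to show that
\begin{equation}\label{id}
\mathbf n\cdot\mathbf G^+_p=\lambda P_p,\qquad \mathbf n\cdot\mathbf G^+_q=\lambda P_q .
\end{equation}
Both sides vanish at $R=0$, by (\ref{norm}). Since $m_+\mathbf n\cdot\mathbf v_+=\lambda P_R$, the $R$-derivatives of the left sides are $(\lambda P_R)_p+m_+$ and $(\lambda P_R)_q+m_+\alpha$. These equal the $R$-derivatives of the right sides, because the chain rule gives
\[
\lambda_RP_p-\lambda_pP_R=q\alpha_{RR}P_p=m_+,\qquad
\lambda_RP_q-\lambda_qP_R=q\alpha_{RR}P_q-\alpha_RP_R=m_+\alpha .
\]
This proves (\ref{id}) and the claim.

By (\ref{forms}), we have $(dp,dq)^T=\mathsf J(\pi_+,\pi_-)^T$ and $(d\xi,d\eta)^T=\mathsf L(\pi_+,\pi_-)^T$. Hence $(dp,dq)^T=\mathsf J\mathsf L^{-1}(d\xi,d\eta)^T$. The first generators of $C_+^0$ and $C^0_-$ commute. By the claim, $dp\wedge d\xi+dq\wedge d\eta$ vanishes on this pair, while $d\xi\wedge d\eta$ does not. So $\mathsf J\mathsf L^{-1}$ is symmetric.

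This matrix equals $\operatorname{diag}(R,S)$ up to terms of second order. Thus $R,S$ can be eliminated, and we get an equation $s=H(p,q,r,w)$. We have also constructed a local diffeomorphism
\begin{equation}\label{Theta}
\Theta:(\mathbf y,P,Q,R,S)\mapsto(\xi,\eta,z,p,q,r,w).
\end{equation}
It fixes the origin, commutes with translations, and maps $\cV^0$ onto the distribution $\cV$ of this equation (Appendix~\ref{app}).

Formula (\ref{sol}) is the image under $\Theta$ of a surface tangent to $\cV^0$. For small $\varepsilon$, the differential of $(\sigma,\tau)\mapsto(\xi,\eta)$ is uniformly close to the identity. So this map is a diffeomorphism of the plane, and (\ref{sol}) is a global solution.

If $Q=S=0$, then $q=0$, $m_+=0$ and $\mathbf G=0$. Likewise, $\mathbf G=0$ if $P=R=0$. Taking $g=0$ or $f=0$, we obtain the two conditions on $H$ in (\ref{eq}). For pulses supported in $(0,\ell)$, we have $\mathbf G=0$ outside the square $[0,\ell]^2$. Hence $\phi=f(\xi)$ for $\tau\le0$ and $\phi=f(\xi-\delta_\xi)$ for $\tau\ge\ell$, and similarly for $g$. As $\xi-\sigma$ and $\eta-\tau$ are bounded, (\ref{el}) follows.
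\end{proof}

Formula (\ref{sol}) transforms the solution $u=f(\sigma)+g(\tau)$ of the linear wave equation, since $P,Q,R,S$ are $u_\sigma,u_\tau,u_{\sigma\sigma},u_{\tau\tau}$. If $\alpha=\alpha(P)$ and $\beta=\beta(Q)$, then $\mathbf G=0$. The solutions are Lie's translation surfaces, and we recover quasilinear equations of Born--Infeld type,
\begin{equation}\label{ql}
\beta\,\phi_{\xi\xi}+(1+\alpha\beta)\,\phi_{\xi\eta}+\alpha\,\phi_{\eta\eta}=0 .
\end{equation}

For a fully nonlinear example, take $\alpha=\gamma R^2$ and $\beta=\gamma S^2$ with a constant $\gamma\neq0$. Then (\ref{Eab}) becomes
\begin{equation}\label{ex}
\begin{gathered}
r=\frac{R(1-\gamma^2R^3S/3)}{D},\qquad s=-\frac{\gamma RS(R+S)}{D},\qquad w=\frac{S(1-\gamma^2RS^3/3)}{D},\\
D=(1-\gamma^2R^3S/3)(1-\gamma^2RS^3/3)-\gamma^2RS(R+S)^2 .
\end{gathered}
\end{equation}
This is an algebraic equation which begins as $\phi_{\xi\eta}=-\gamma\phi_{\xi\xi}\phi_{\eta\eta}(\phi_{\xi\xi}+\phi_{\eta\eta})+\cdots$. Its phase shifts are exactly $\gamma\int g''^2$ and $\gamma\int f''^2$.

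\subsection{Contact Transformations}

Let $U(z,\tilde p,\tilde q)$ satisfy $U=U_{\tilde p}=U_{\tilde q}=0$ and $U_z\ne0$ at the origin. Define $T_U$ by
\begin{equation}\label{TU}
\tilde p=pU_z,\quad \tilde q=qU_z,\quad \tilde\xi=\xi-U_{\tilde p},\quad \tilde\eta=\eta-U_{\tilde q},\quad
\tilde z=U-\tilde pU_{\tilde p}-\tilde qU_{\tilde q}.
\end{equation}
For $U=U(z)$, this is the transformation which leads to (\ref{vit}).

\begin{proposition}\label{contact}
The maps $T_U$ are exactly the germs of contact transformations which fix the origin and commute with translations. They preserve the class (\ref{eq}), elasticity, and the phase shifts.
\end{proposition}

\begin{proof}
Let $\theta_0=dz-p\,d\xi-q\,d\eta$. Then (\ref{TU}) gives $\tilde\theta_0=U_z\theta_0$. Conversely, let a transformation of the stated kind satisfy $\tilde\theta_0=\Lambda\theta_0$. Then $\tilde p=\Lambda p$ and $\tilde q=\Lambda q$, so $z,\tilde p,\tilde q$ can replace $z,p,q$ as coordinates. The function $U=\tilde z+\tilde p(\xi-\tilde\xi)+\tilde q(\eta-\tilde\eta)$ satisfies
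\[
dU=\Lambda\,dz+(\xi-\tilde\xi)\,d\tilde p+(\eta-\tilde\eta)\,d\tilde q ,
\]
and this gives (\ref{TU}).

The map $T_U$ fixes the zero solution pointwise. Hence it acts on small jets of every order and fixes the zero jets. On a function with small $C^2$ norm, $(\xi,\eta)\mapsto(\tilde\xi,\tilde\eta)$ is a diffeomorphism of the plane. Since $T_U$ commutes with translations, it maps waves $f(\xi)$ to waves $\tilde f(\tilde\xi)$, and translates of $f$ to the same translates of $\tilde f$. It keeps supports in $(0,\ell)$, and $\|\tilde f\|_{C^k}\le C\|f\|_{C^k}$ for small $f$. The same holds for waves $g(\eta)$ and for $T_U^{-1}$. Finally, a sum of separated pulses goes to the sum of their images. Thus (\ref{eq}) and (\ref{el}) are preserved.
\end{proof}

We call two equations \emph{equivalent} if some $T_U$ maps one to the other.

\section{Recovery of the Transformation from the Elasticity of the Collisions}\label{sec3}

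\subsection{Collisions in Characteristic Coordinates}

We use the notation of Appendix~\ref{app}. Thus $M\subset\mathbb R^7$ has coordinates $(\xi,\eta,z,p,q,r,w)$, and $C_\pm$ are the two characteristic distributions. The pure waves fill the submanifolds $N_+=\{q=w=0\}$ and $N_-=\{p=r=0\}$. We write $e_\xi,e_\eta,e_z$ for the coordinate vectors. A bar denotes a point modulo translations, and $j^2f=(f,f',f'')$.

The pulses $f,g\in\cB$ define characteristic curves in $N_+$ and $N_-$:
\[
a_f(\sigma)=\Big(\sigma,\int_0^\sigma\!\mu(j^2f),\,f,\,f',\,0,\,f'',\,0\Big),\qquad
b_g(\tau)=\Big(\int_0^\tau\!\nu(j^2g),\,\tau,\,g,\,0,\,g',\,0,\,g''\Big).
\]
Here $\mu=-H_w$ on $N_+$ and $\nu=-H_r$ on $N_-$. Take $\ell$ and $\varepsilon$ small. Let $Z=Z^{f,g}:[0,\ell]^2\to M$ be the characteristic map with $Z(\sigma,0)=a_f(\sigma)$ and $Z(0,\tau)=b_g(\tau)$.

The horizontal sides of the square are mapped to curves of $C_+$ which start in $N_+$, and so they stay in $N_+$. Likewise, the vertical sides are mapped to $N_-$. The pulses vanish near $0$ and $\ell$. By uniqueness, $Z_\sigma=e_\xi$ near the vertical sides and $Z_\tau=e_\eta$ near the horizontal sides. Hence $Z$ extends to a smooth characteristic map of the whole plane by
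\[
Z(\sigma,\tau)=Z(\sigma_*,\tau_*)+(\sigma-\sigma_*)e_\xi+(\tau-\tau_*)e_\eta ,
\]
where $(\sigma_*,\tau_*)$ is the nearest point of the square. The differential of $(\sigma,\tau)\mapsto(\xi,\eta)$ is uniformly close to the identity. Therefore $Z$ describes the unique solution which equals $f(\xi)+g(\eta)$ for $t\ll0$.

So two pure waves leave the collision for every equation (\ref{eq}). The question is whether their shapes have changed.

\subsection{A Superposition Formula}

Let $\cD_+$ and $\cD_-$ be the distributions on $N_+\times N_-$ given by $C_+$ on the first factor and by $C_-$ on the second.

\begin{proposition}\label{super}
Let (\ref{eq}) be elastic. Then the phase shifts of nonzero pulses $f,g\in\cB$ are $\delta_\xi=\int\nu(j^2g)$ and $\delta_\eta=\int\mu(j^2f)$. Moreover, there is a smooth map
\[
\Psi:N_+\times N_-\to M,\qquad \Psi(a,b)=a+b+K(\bar a,\bar b),
\]
defined for small $\bar a,\bar b$, such that $\Psi(a,0)=a$, $\Psi(0,b)=b$ and $d\Psi(\cD_\pm)=C_\pm$. For small $f,g\in\cB$ supported in $[\ell/4,3\ell/4]$, and for $(\sigma,\tau)$ near the center of the square,
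\begin{equation}\label{sf}
Z^{f,g}(\sigma,\tau)=\Psi\big(a_f(\sigma),b_g(\tau)\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: all points of a pulse are shifted equally.}
Fix $g$. The top side has the form
\[
Z^{f,g}(\sigma,\ell)=a_{f^*}\big(\chi_f(\sigma)\big)+b_g(\ell).
\]
Here $\chi_f$ is an increasing diffeomorphism of $\mathbb R$, equal to the identity for $\sigma\le0$, and $f^*$ is a translate of the outgoing profile. We claim that, for $\sigma_0>0$,
\[
f_1=f_2\text{ on }(-\infty,\sigma_0]\iff f_1^*=f_2^*\text{ on }(-\infty,\chi_{f_1}(\sigma_0)] .
\]
The forward implication is uniqueness on $[0,\sigma_0]\times[0,\ell]$ with data on the left and bottom sides. For the converse, put $\psi=\chi_{f_2}^{-1}\circ\chi_{f_1}$. The characteristic maps $Z^{f_1,g}(\sigma,\tau)$ and $Z^{f_2,g}(\psi(\sigma),\tau)$ agree on the left and top sides of the same rectangle. So they agree on its bottom side. This gives $\psi(\sigma)=\sigma$ and $f_1=f_2$ there, and the claim is proved.

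Consequently, for $f_1\ne f_2$,
\[
\inf\supp(f_1^*-f_2^*)=\chi_{f_1}\big(\inf\supp(f_1-f_2)\big).
\]
For $f_1=0$ we have $f_1^*=0$ and $\chi_{f_1}=\mathrm{id}$. Thus the supports of $f^*$ and $f$ begin at the same point. By elasticity, $f^*$ is a translate of $f$. Hence $f^*=f$ for all $f\in\cB$. Now let $f_1=f$, and let $f_2-f_1$ be a small bump whose support begins at an arbitrary $\sigma_0\in(0,\ell)$. We obtain $\chi_f(\sigma_0)=\sigma_0$.

The same argument applies to $g$. This proves the formulas for the shifts. It also shows that
\begin{equation}\label{K}
K^{f,g}(\sigma,\tau)=Z^{f,g}(\sigma,\tau)-a_f(\sigma)-b_g(\tau)
\end{equation}
vanishes on all four sides of the square.

\emph{Step 2: $K^{f,g}$ depends only on 2-jets.}
Fix $g$ and an interior point $(\sigma_0,\tau_0)$. By uniqueness, the value $K^{f,g}(\sigma_0,\tau_0)$ is determined by the restriction of $f$ to $[0,\sigma_0]$.

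It is also determined by the restriction of $f$ to $[\sigma_0,\ell]$. Indeed, if $f_1=f_2$ on this interval, then $a_{f_1}-a_{f_2}$ is a constant translation there. By Step~1, the maps $Z^{f_1,g}$ and $Z^{f_2,g}$ differ by the same translation on the right side of the square. By uniqueness, they differ by it on all of $[\sigma_0,\ell]\times[0,\ell]$, and it cancels in (\ref{K}).

Let $\dot K[\dot f]$ be the derivative of $K^{f,g}(\sigma_0,\tau_0)$ at any $f\in\cB$ in the direction $\dot f\in C_c^\infty(0,\ell)$. It is linear in $\dot f$. By what we have just shown, it vanishes if $\dot f=0$ near $\sigma_0$. By (\ref{est}),
\[
|\dot K[\dot f]|\le C\,\|\dot f'''\|_{L^1}.
\]
Suppose that $j^2\dot f(\sigma_0)=0$. Let $\zeta_\epsilon(\sigma)=\zeta((\sigma-\sigma_0)/\epsilon)$, where $\zeta$ has compact support and equals $1$ near $0$. Then $(\zeta_\epsilon\dot f)'''$ is bounded uniformly in $\epsilon$, and its support has length $O(\epsilon)$. Hence $\dot K[\dot f]=\dot K[\zeta_\epsilon\dot f]\to0$, so $\dot K[\dot f]=0$. Since $\cB$ is convex, $K^{f,g}(\sigma_0,\tau_0)$ depends on $f$ only through $j^2f(\sigma_0)$. In the same way, it depends on $g$ only through $j^2g(\tau_0)$.

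\emph{Step 3: the map $\Psi$.}
Let $K(j^2f,j^2g)$ be the function obtained at $\sigma_0=\tau_0=\ell/2$. Every small 2-jet is realized by a linear combination of three fixed bumps, so $K$ is smooth. Moving a pulse within $(0,\ell)$ only translates $Z^{f,g}$ and its arguments. This gives (\ref{sf}). The choices $g=0$ and $f=0$ give $\Psi(a,0)=a$ and $\Psi(0,b)=b$.

If we vary $f'''(\ell/2)$ and keep $j^2f(\ell/2)$ fixed, the vectors $a_f'(\ell/2)$ span $C_+$. So (\ref{sf}) and translation invariance give $d\Psi(\cD_+)\subset C_+$. Equality holds because $\Psi(\cdot,b)$ is an immersion. The same applies to $\cD_-$.
\end{proof}

\subsection{The Classification}

\begin{proposition}\label{nec}
Every elastic equation (\ref{eq}) is equivalent to some $E_{\alpha,\beta}$. Moreover, its characteristic distributions are mapped to (\ref{C0}) by a local diffeomorphism which commutes with translations.
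\end{proposition}

\begin{proof}
\emph{Step 1: the fibers of $\Psi$.}
At the origin, $d\Psi(\dot a,\dot b)=\dot a+\dot b$. So $\Psi$ is a submersion, and $\cF=\ker d\Psi$ has rank $3$. The distribution $\cF$ is invariant under translations of either factor. It contains $(e_\xi,-e_\xi)$ and $(e_\eta,-e_\eta)$, and at the origin it also contains $(e_z,-e_z)$. Hence, near the origin, a vector of $\cF$ is determined by the $\xi,\eta,z$ components of its $N_-$ part, and these can be prescribed freely. The same is true of its $N_+$ part. Since $\cD_\pm+\cF=(d\Psi)^{-1}C_\pm$, we have
\begin{equation}\label{br}
[\cD_\pm,\cF]\subset\cD_\pm+\cF .
\end{equation}

Let $W=(W_+,W_-)$ be the section of $\cF$ for which the $\xi,\eta,z$ components of $W_-$ are $0,0,-1$. Let $X$ be either of the two fields (\ref{frame}) on $N_+$. Then
\[
[X,W]=([X,W_+],\,XW_-),
\]
and the $\xi,\eta,z$ components of $XW_-$ vanish. By (\ref{br}), it follows that $XW_-=0$ and $[X,W_+]\in C_+$. By (\ref{const}), $W_-$ does not depend on $a$. Also, the field $A=W_+(\cdot,0)$ on $N_+$ is translation invariant and preserves $C_+$, and $A(0)=e_z$.

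The projection of $\cF$ to $TN_-$ is spanned by $e_\xi,e_\eta,W_-$, so it does not depend on $a$. Exchanging the two factors, we see that the projection $\cF_+$ of $\cF$ to $TN_+$ does not depend on $b$. Thus $\cF_+=\langle e_\xi,e_\eta,A\rangle$ everywhere.

\emph{Step 2: a hidden symmetry.}
There is a unique section of $\cF$ of the form $(A,B)$. By (\ref{br}),
\[
(0,XB)=[X,(A,B)]-([X,A],0)\in\cD_++\cF .
\]
So $XB$ is the $N_-$ part of a vector of $\cF$ whose $N_+$ part lies in $C_+\cap\cF_+$. By (\ref{frame}), this intersection is zero wherever $pA^p-rA^z\ne0$, where superscripts denote components. The $r$-derivative of this function at the origin is $-1$. Hence $XB=0$ on a dense set, and therefore everywhere. By (\ref{const}), $B$ does not depend on $a$.

Now $(A,0)$ commutes with the three fields $(e_\xi,-e_\xi)$, $(e_\eta,-e_\eta)$, $(A,B)$, which span $\cF$. So it descends to a field $A_M=d\Psi(A,0)$ on $M$. This field preserves $C_+$ and $C_-$ and commutes with translations. From $\Psi(a,0)=a$ and $\Psi(0,b)=b$, we get
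\begin{equation}\label{AB}
A_M|_{N_+}=A,\qquad A_M|_{N_-}=-B .
\end{equation}

\emph{Step 3: straightening of the symmetry.}
By item 2 of Appendix~\ref{app}, $A_M$ comes from a contact vector field. Its generating function $h=\theta_0(A_M)$ depends only on $z,p,q$, and $h(0)=1$. Use $z$, $\tilde p=p/h$ and $\tilde q=q/h$ as coordinates, and put
\begin{equation}\label{U}
U(z,\tilde p,\tilde q)=\int_0^z\frac{dz}{h}.
\end{equation}
For this $T_U$ we have $\tilde\theta_0=\theta_0/h$. Thus $A_M$ becomes the contact field with generating function $1$, which is $\partial_{\tilde z}$.

The map $T_U$ preserves $C_\pm$ and $N_\pm$. We transport $\Psi$ by it and drop the tildes. Now $H$ does not depend on $z$. Hence $\mu=\alpha_0(p,r)$ on $N_+$ and $\nu=\beta_0(q,w)$ on $N_-$, and both functions vanish at the origin. By (\ref{AB}), $\cF$ is spanned by $(e,-e)$ for $e=e_\xi,e_\eta,e_z$.

\emph{Step 4: identification of the equation.}
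The space of fibers of $\Psi$, which is $M$, now has the coordinates
\[
\mathbf y=(\xi_a+\xi_b,\ \eta_a+\eta_b,\ z_a+z_b),\qquad (P,R)=(p_a,r_a),\qquad (Q,S)=(q_b,w_b).
\]
By (\ref{frame}), the distributions $C_\pm=d\Psi(\cD_\pm)$ take the form (\ref{C0}), with $\alpha_0,\beta_0$ in place of $\alpha,\beta$. Subtract $\int_0^P(\alpha_0)_R(P,0)\,dP$ from $y_2$ and $\int_0^Q(\beta_0)_S(Q,0)\,dQ$ from $y_1$. This replaces $\alpha_0,\beta_0$ by
\begin{equation}\label{ab}
\alpha=\alpha_0-R\,(\alpha_0)_R(P,0),\qquad \beta=\beta_0-S\,(\beta_0)_S(Q,0),
\end{equation}
which satisfy (\ref{norm}). Composing with (\ref{Theta}), we obtain a local diffeomorphism from $M$ to the corresponding manifold of $E_{\alpha,\beta}$. It preserves $\cV$ and the origin, and it commutes with translations. By item 2 of Appendix~\ref{app} and Proposition~\ref{contact}, it comes from a transformation (\ref{TU}).
\end{proof}

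An \emph{autonomous Darboux integral} of $C_\pm$ is a function of $z,p,q,r,w$ which is constant along all curves tangent to $C_\pm$. We can now state the main result.

\begin{proposition}[Main result]\label{main}
For an equation (\ref{eq}), the following are equivalent.
\begin{enumerate}
\item[(a)] The equation is elastic.
\item[(b)] Each of $C_+$ and $C_-$ has two autonomous Darboux integrals with independent differentials at the origin.
\item[(c)] A transformation (\ref{TU}) maps the equation to one of the equations $E_{\alpha,\beta}$.
\end{enumerate}
In this case, all compactly supported pulses with small $C^3$ norm collide elastically, with a bound on the norm which does not depend on their lengths. The collision is given exactly by (\ref{sol}) and (\ref{TU}).
\end{proposition}

\begin{proof}
Propositions~\ref{model} and \ref{contact} show that (c) implies (a) and the last two sentences. Proposition~\ref{nec} shows that (a) implies (c). It also gives (b), since $P,R$ are integrals of $C^0_-$ and $Q,S$ are integrals of $C^0_+$.

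Assume (b), and let $I=(I_1,I_2)$ be the integrals of $C_-$. We work modulo translations. By (\ref{const}), $I$ is constant on $N_-$. So $I$ gives local coordinates on the surface $\Sigma=\{z=q=w=0\}$.

Choose a translation-invariant frame $Y_1,Y_2$ of $C_-$ which equals $\partial_\eta+\nu\partial_\xi+q\partial_z+w\partial_q$, $\partial_w$ on $N_-$. From a point of $\Sigma$, follow the field $Y_1+(c_0+c_1\tau+c_2\tau^2)Y_2$ for $0\le\tau\le1$. These curves preserve $I$. If we start at the origin, they stay in $N_-$, and the final values of $z,q,w$ depend linearly and invertibly on $c_0,c_1,c_2$. Hence the endpoint map from $\Sigma\times\mathbb R^3$ to the space of $z,p,q,r,w$ is a local diffeomorphism.

Transport a frame of $C_+$ from $\Sigma$ along these curves by the connection $\nabla$ of Appendix~\ref{app}. We get a smooth translation-invariant frame $X_1,X_2$ of $C_+$. For sections $X$ of $C_+$ and $Y$ of $C_-$,
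\[
Y\big(dI(X)\big)=dI([Y,X])=dI(\nabla_YX).
\]
Thus $dI(X_i)$ is constant along the chosen curves, and so it is a function of $I$ alone. The same identity then gives $dI(\nabla_YX_i)=0$ for every $Y\in C_-$. By (\ref{frame}), the determinant of $dI|_{C_+}$ has a nonzero $r$-derivative at the origin, so $dI|_{C_+}$ is invertible on a dense set. Therefore $\nabla_YX_i=0$ everywhere.

For a collision, (\ref{goursat}) now shows that the coefficients of $Z_\sigma$ in the frame $X_1,X_2$ do not depend on $\tau$. The top and bottom sides thus solve the same translation-invariant ordinary differential equation. Their initial points differ by the translation $b_g(\ell)$. Hence $Z(\sigma,\ell)=a_f(\sigma)+b_g(\ell)$, and $f$ keeps its shape. The integrals of $C_+$ give the same conclusion for $g$. This proves (a).
\end{proof}

\section{Semilinear, Quasilinear and Lorentz-Invariant Equations}\label{sec4}

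\begin{proposition}\label{semi}
A semilinear equation (\ref{eq}), with $H=H(z,p,q)$, is elastic if and only if it has the form (\ref{vit}) near the origin.
\end{proposition}

\begin{proof}
Equation (\ref{vit}) is elastic by Proposition~\ref{contact}. Conversely, for a semilinear equation we have $\mu=\nu=0$, so $\xi=\sigma$ and $\eta=\tau$. By (\ref{sf}), $\phi=\Phi(j^2f,j^2g)$, and $\phi_\xi$, $\phi_{\xi\xi}$ are functions of the same 2-jets. Since $\phi_\xi$ does not contain $f'''$, the function $\Phi$ does not contain $f''$. Since $\phi_{\xi\xi}$ does not contain $f'''$, it does not contain $f'$ either. The same holds for $g$.

Thus $\phi=\Phi(f,g)$, with $\Phi(f,0)=f$ and $\Phi(0,g)=g$. At points where $g=0$, we find $H=\Gamma(z)pq$ with $\Gamma(z)=\Phi_{fg}(z,0)/\Phi_g(z,0)$. This is (\ref{vit}) with $u''=-\Gamma u'$.
\end{proof}

For example, $\phi_{\xi\eta}=\phi_\xi^2\phi_\eta^2$ has solitary waves of every shape, but it is not elastic.

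Recall that a Monge--Amp\`ere equation is affine in $r,s,w$ and $rw-s^2$. This class contains all quasilinear equations, and it is invariant under contact transformations \cite{gour}.

\begin{proposition}\label{special}
Let (\ref{eq}) be elastic.
\begin{enumerate}
\item[(i)] If it is a Monge--Amp\`ere equation, it is equivalent to an equation (\ref{ql}).
\item[(ii)] Its phase shifts vanish for all small pulses if and only if it is equivalent to the linear wave equation.
\item[(iii)] If it is invariant under Lorentz boosts, it is equivalent to (\ref{ql}) with $\alpha=\gamma_1P^2$ and $\beta=\gamma_2Q^2$. If it is also invariant under $x\mapsto-x$, it is equivalent to
\begin{equation}\label{BI}
\gamma\phi_\eta^2\phi_{\xi\xi}+(1-2\gamma\phi_\xi\phi_\eta)\phi_{\xi\eta}+\gamma\phi_\xi^2\phi_{\eta\eta}=0 ,
\end{equation}
which is the Born--Infeld equation for $\gamma\ne0$ and the linear wave equation for $\gamma=0$.
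\end{enumerate}
\end{proposition}

\begin{proof}
(i) After Step~3 in the proof of Proposition~\ref{nec}, the equation still has the form $A_0(rw-s^2)+A_1r+A_2s+A_3w+A_4=0$, with $A_2\ne0$. On $N_+$ we have $s=0$, so $\alpha_0=-H_w=(A_0r+A_3)/A_2$ is affine in $r$. By (\ref{ab}), $\alpha=\alpha(P)$. Likewise, $\beta=\beta(Q)$.

(ii) Equations equivalent to the linear one have no shifts, by Proposition~\ref{contact}. Conversely, suppose that the shifts vanish. Then $\int\alpha(f',f'')\,d\sigma=0$ for all small pulses, so the Euler--Lagrange expression of this functional vanishes. Its coefficient of $f''''$ gives $\alpha_{RR}=0$, and hence $\alpha=\alpha(P)$ by (\ref{norm}). What remains is $\alpha''(P)=0$. Thus $\alpha=c_1P$, and likewise $\beta=c_2Q$. The point transformation $\tilde\xi=\xi-c_2z$, $\tilde\eta=\eta-c_1z$, $\tilde z=z$ turns (\ref{sol}) into
\[
\tilde\xi=\sigma-c_2f(\sigma),\qquad \tilde\eta=\tau-c_1g(\tau),\qquad \tilde z=f(\sigma)+g(\tau).
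\]
These are the solutions of the linear wave equation.

(iii) A boost acts linearly on $M$ by
\[
(\xi,\eta,z,p,q,r,w)\mapsto(\xi/\rho,\ \rho\eta,\ z,\ \rho p,\ q/\rho,\ \rho^2r,\ w/\rho^2).
\]
For $\rho$ near $1$, it maps the collision of $f$ and $g$ to the collision of $f(\rho\,\cdot)$ and $g(\cdot/\rho)$. By (\ref{sf}), $\Psi$ commutes with it. Therefore the objects $W$, $A$, $A_M$, $h$ and $U$ in the proof of Proposition~\ref{nec} are invariant, and so is the equation obtained in Step~3.

The function $\alpha_0$ is a slope $d\eta/d\xi$, so $\alpha_0(\rho p,\rho^2r)=\rho^2\alpha_0(p,r)$. By iteration, this holds for $0<\rho\le1$. Taylor's formula as $\rho\to0$ gives $\alpha_0=\gamma_1p^2+\mathrm{const}\cdot r$. So $\alpha=\gamma_1P^2$, and likewise $\beta=\gamma_2Q^2$.

Since $U_z(0)=1$ in (\ref{U}), the map $T_U$ changes a pulse $\epsilon f$ by $O(\epsilon^2)$. Hence this pulse causes the shift $\gamma_1\epsilon^2\int f'^2+O(\epsilon^3)$, and its mirror image causes the shift $\gamma_2\epsilon^2\int f'^2+O(\epsilon^3)$. Reflection symmetry forces $\gamma_1=\gamma_2=\gamma$. Then (\ref{PQ}) gives $P=pv$ and $Q=qv$, where $v=1+\gamma pqv^2$. Consequently, $1+\alpha\beta=1+(v-1)^2=v^2(1-2\gamma pq)$, and (\ref{ql}) divided by $v^2$ is (\ref{BI}).
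\end{proof}

For the equation (\ref{ex}) we have $-H_w=\gamma r^2$ on $N_+$, which is not affine in $r$. So no contact transformation reduces (\ref{ex}) to a quasilinear equation.

\section{Concluding Remarks}\label{sec5}

The method of Darboux is the classical source of explicitly solvable hyperbolic equations \cite{gour}. Anderson, Fels and Vassiliou \cite{afv,af}, extending the work of Vessiot, represent Darboux integrable systems as quotients of products by a Lie group. The distributions (\ref{C0}) are an instance of their construction, with the group $\mathbb R^3$, and $\Psi$ is a superposition formula in their sense. Their theory starts from given integrals which satisfy a transversality condition. Here the superposition formula and the integrals are derived from the outcome of collisions. Moreover, the integrals $P,R$ lose transversality where $R=0$, and in particular at the zero solution, so we have argued directly.

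The word ``elastic'' is also used for interactions which preserve only the number and the types of the waves \cite{grund}. All equations (\ref{eq}) have this weaker property for small pulses.

Proposition~\ref{main} shows that the method of transformations is complete for the solitons emphasized in \cite{vit}. Every autonomous second-order equation which has them is a transform of the linear wave equation. The transformations $u=u(\phi)$ give exactly the semilinear cases. The general case requires (\ref{TU}) and (\ref{sol}). The shift of each pulse then depends only on the other pulse, and the shift densities $\alpha$ and $\beta$ can be prescribed freely.

The result has two limitations. First, it is local in amplitude, since small pulses give information about $H$ only near the origin. Second, it concerns scalar second-order equations which carry waves of all small profiles. It does not cover systems, equations of higher order, or solitons of the Korteweg--de Vries type.

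\appendix
\section{Classical Facts about Characteristics Used in the Main Text}\label{app}

These facts are standard \cite{gour,gk,ch}. We derive them in the form needed for (\ref{eq}).

\medskip
\noindent\textbf{1. The characteristic distributions.}
Let $M$ be the set of points $(\xi,\eta,z,p,q,r,w)$ with small $z,p,q,r,w$. Let $\cV$ be the common kernel of
\[
\theta_0=dz-p\,d\xi-q\,d\eta,\qquad \theta_1=dp-r\,d\xi-H\,d\eta,\qquad \theta_2=dq-H\,d\xi-w\,d\eta .
\]
Solutions of (\ref{eq}) are the surfaces tangent to $\cV$ on which $\xi,\eta$ are coordinates. Define small functions $\mu,\nu$ by $H_w=-\kappa\mu$ and $H_r=-\kappa\nu$, where $\kappa=1/(1+\mu\nu)$. Put $H_1=pH_z+rH_p+HH_q$ and $H_2=qH_z+HH_p+wH_q$. On $\cV$,
\begin{equation}\label{str}
d\theta_0=0,\qquad d\theta_1+\mu\,d\theta_2=\omega_1\wedge\omega_2,\qquad d\theta_2+\nu\,d\theta_1=\omega_3\wedge\omega_4,
\end{equation}
where
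\begin{align*}
\omega_1&=d\xi-\nu\,d\eta,& \omega_2&=\kappa(dr-\mu^2dw)+(\mu H_2-H_1)\,d\eta,\\
\omega_3&=d\eta-\mu\,d\xi,& \omega_4&=\kappa(dw-\nu^2dr)+(\nu H_1-H_2)\,d\xi .
\end{align*}
Let $C_+\subset\cV$ be given by $\omega_3=\omega_4=0$, and $C_-\subset\cV$ by $\omega_1=\omega_2=0$. Then $\cV=C_+\oplus C_-$ and $[C_+,C_-]\subset\cV$.

On $N_+=\{q=w=0\}$ we have $H=H_1=H_2=\nu=0$ and $\mu=-H_w$. Hence $e_\eta\in C_-$ there, and $C_+$ is tangent to $N_+$, with the frame
\begin{equation}\label{frame}
\partial_\xi+\mu\,\partial_\eta+p\,\partial_z+r\,\partial_p,\qquad \partial_r .
\end{equation}
The mirror statements hold on $N_-=\{p=r=0\}$. If a function of $z,p,r$ is annihilated by both fields (\ref{frame}), then its derivatives in $r$, $p$ and $z$ vanish in turn. Thus
\begin{equation}\label{const}
\text{a translation-invariant function on $N_\pm$ annihilated by $C_\pm$ is constant.}
\end{equation}

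\medskip
\noindent\textbf{2. Contact transformations.}
By (\ref{str}), $\cV+[\cV,\cV]=\ker\theta_0$. The Cauchy characteristics of $\ker\theta_0$ are the fibers of the projection to $(\xi,\eta,z,p,q)$. A point in a fiber is recovered from the projection of $\cV$ at that point. So a local diffeomorphism between two such manifolds $M$ which preserves $\cV$ comes from a contact transformation that maps one equation to the other. This is a form of B\"acklund's theorem.

Such a map preserves the pair $\{C_+,C_-\}$, because $\omega_1\wedge\omega_2$ and $\omega_3\wedge\omega_4$ are, up to factors, the only decomposable forms in their span. Suppose that it also fixes the origin and commutes with translations. Then it preserves each of $C_\pm$, because $e_\xi\in C_+$ at the origin. It also preserves $N_+=\{e_\eta\in\cV\}$ and $N_-=\{e_\xi\in\cV\}$.

\medskip
\noindent\textbf{3. The Goursat problem.}
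Take translation-invariant frames of $C_+$ and $C_-$, and complete them to such a frame of $TM$. For frame fields $X\in C_+$ and $Y\in C_-$, let $\nabla_YX$ be the $C_+$ part of $[Y,X]$, and let $\nabla_XY$ be the $C_-$ part of $[X,Y]$. Set all other covariant derivatives of frame fields equal to zero. This connection preserves $C_\pm$, and its torsion $\mathrm{Tor}$ vanishes on $C_+\times C_-$.

A \emph{characteristic map} is a map $Z(\sigma,\tau)$ into $M$ with $Z_\sigma\in C_+$ and $Z_\tau\in C_-$. For such a map, $\nabla_\tau Z_\sigma=\nabla_\sigma Z_\tau\in C_+\cap C_-$. Hence
\begin{equation}\label{goursat}
\nabla_\tau Z_\sigma=0,\qquad\text{that is,}\qquad Z_{\sigma\tau}=\mathcal Q(Z)(Z_\sigma,Z_\tau),
\end{equation}
with a smooth bilinear $\mathcal Q$. By Gronwall's inequality, a solution of (\ref{goursat}) on a rectangle is determined by its values on any two adjacent sides. This is the uniqueness used in Section~\ref{sec3}.

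Let $\ell$ be small. Let $a(\sigma)$ and $b(\tau)$ start at the origin and be $C^1$-close to $\sigma e_\xi$ and $\tau e_\eta$. Picard iteration \cite[Ch.~V]{ch} gives a smooth solution of (\ref{goursat}) on $[0,\ell]^2$ with $Z(\cdot,0)=a$ and $Z(0,\cdot)=b$. It is $C^1$-close to $\sigma e_\xi+\tau e_\eta$, and it depends smoothly on parameters in the data.

If $a$ is tangent to $C_+$ and $b$ to $C_-$, this solution is a characteristic map. Indeed, $Z_\sigma$ is parallel in $\tau$, so it stays in $C_+$. Then $\nabla_\sigma Z_\tau=\mathrm{Tor}(Z_\sigma,Z_\tau)$ is a linear homogeneous equation for $Z_\tau$ modulo $C_-$, with zero initial value.

Finally, vary $a$ while $b$ is fixed, and denote the variations by dots. By (\ref{goursat}), $|\dot Z_{\sigma\tau}|\le C(|\dot Z|+|\dot Z_\sigma|+|\dot Z_\tau|)$. Put $n_0=\|\dot a'\|_{L^1}$ and $n=\iint|\dot Z_{\sigma\tau}|$. Then
\[
|\dot Z|\le n_0+n,\qquad \iint|\dot Z_\sigma|\le\ell(n_0+n),\qquad \iint|\dot Z_\tau|\le\ell n .
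\]
Thus $n\le3C\ell(n_0+n)$, and for small $\ell$ we get $n\le n_0$. Consequently,
\begin{equation}\label{est}
\sup|\dot Z|\le2\,\|\dot a'\|_{L^1}.
\end{equation}

\end{document}
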